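\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theorem-nonumber}{Theorem}

\begin{document}

\title[Embedding Dimension of Symmetric Products]{Embedding Dimension of the Symmetric Product of $n$ Points in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57Q35, 55S15, 55R80, 52C35}

\keywords{Symmetric product, multiset embedding, deleted product, subspace arrangement.}

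\begin{abstract}
Let $e(n,d)$ be the least number of continuous permutation invariant functions
that distinguish all multisets of $n$ points in $\R^d$. General position gives
about $2nd$ such functions, while the dimension count requires only $nd$. We show
that the factor $2$ cannot be lowered: $e(n,d)/nd$ tends to $2$ as $n$ and
$d=2^k+1$ tend to infinity. We also improve on general position for all $n\geq2$
and $d\geq3$, by proving that $(2d-1)n-d+1$ piecewise linear functions suffice.
For points in $\R^3$ this gives $4n-1\leq e(n,3)\leq 5n-2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $n$ and $d$ be positive integers and let $S^n(\R^d)=(\R^d)^n/S_n$ be the
$n$-th symmetric product of $\R^d$. Its points are multisets of $n$ vectors, which
we write as cycles $[x_1]+\cdots+[x_n]$. Denote by $e(n,d)$ the least $m$ for
which there is a continuous injection $S^n(\R^d)\to\R^m$. Invariance of domain
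gives $e(n,d)\geq nd$. Equality holds for $d=1$, by sorting, and for $d=2$, by
passing from the roots of a monic complex polynomial to its coefficients.

This number has received much attention since the work of Zaheer et al.\ \cite{Za}
on permutation invariant neural networks, because it is the least size of a lossless
continuous encoding of a point cloud. In \cite{Wag}, Wagstaff et al.\ studied the
lower bound for $d=1$ and its consequences for approximation. For arbitrary $d$, Dym
and Gortler \cite{DG} constructed injections into $\R^{2nd+1}$, and Balan, Haghani
and Singh \cite{BHS} into $\R^{2nd}$. In \cite{Am}, Amir et al.\ showed that $2nd+1$
functions of the form $\sum_i\phi(x_i)$ suffice, and observed that this is optimal
up to a factor of about two. The best bounds known to us for $d\geq3$ are
$$nd\ \leq\ e(n,d)\ \leq\ (2n-1)d\,;$$
see \cite{DW}. These upper bounds come from general position, and they leave open
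whether the factor of two is really needed. We show that it is.

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$, and let
$\epsilon(n)\in\{0,1\}$ be the residue of $n$ modulo $2$. Our first result is the
following lower bound.

\begin{theorem-nonumber}[Theorem \ref{lower}]
Let $n\geq2$ and $d\geq3$, and let $D$ be the least power of two with $D\geq d$.
\begin{enumerate}
\item[(i)] If $d<D$, then $e(n,d)\geq Dn-(D-d-1)\alpha(n)-\epsilon(n)$.
\item[(ii)] If $d=D$, then $e(n,d)\geq \frac32nd-(d-1)\alpha(n)$.
\end{enumerate}
\end{theorem-nonumber}

\noindent
Our second result shows that general position is nevertheless never optimal.

\begin{theorem-nonumber}[Theorem \ref{upper}]
Let $n\geq2$ and $d\geq3$. Then
$$e(n,d)\leq(2d-1)n-d+1\,,$$
and an injection in this dimension can be given by piecewise linear functions.
\end{theorem-nonumber}

For $d=2^k+1\geq 3$ we have $D=2d-2$, and the two theorems give
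$$(2d-2)n-(d-3)\alpha(n)-\epsilon(n)\ \leq\ e(n,d)\ \leq\ (2d-1)n-d+1\,.$$
Hence $e(n,d)/nd\to2$ as $n,k\to\infty$. When $n$ is a power of two the two sides
differ by $n-2$, independently of $d$. For $d=3$ the range $3n\leq e(n,3)\leq6n-3$
shrinks to $4n-\epsilon(n)\leq e(n,3)\leq5n-2$, and for $d=4$ we get
$6n-3\alpha(n)\leq e(n,4)\leq 7n-3$. The lower bounds also rule out approximate
reconstruction of a multiset from fewer invariants; see Corollary \ref{uniform}.
We do not determine $e(n,d)$ exactly. In particular, when $d$ is large and just
below a power of two, our two bounds still differ by a factor close to $2$.

The paper is arranged as follows. In \S2 we collect the facts we need about free
involutions and deleted products. In \S3 we describe the deleted product of
$S^n(\R^d)$ by a subspace arrangement and study this arrangement for $d=1$. The
lower bound is proved in \S4, by induction on powers of two. The inductive step
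places two clusters of $n$ points at opposite ends of a long rotating segment. The
upper bound is proved in \S5. There we show that the equivariant cohomological
dimension of the deleted product is much smaller than its dimension, and apply
Weber's theorem \cite{We}. The resulting embedding is not explicit.

The assumption $d\geq3$ enters twice. In Proposition \ref{base} it ensures that a
certain singular locus has codimension at least two. In Theorem \ref{upper} it puts
us in the metastable range, apart from one classical case.

Several of our tools come from earlier work. The use of deleted products and joins
goes back to van Kampen \cite{vK}, and the description of the index by chains to
Yang \cite{Ya} and Walker \cite{Wal}. The case $n=2$ is closely tied to the embedding
problem for real projective spaces and is not new. The cohomological fact behind
Proposition \ref{base} appears in work of Gonz\'alez \cite{Go}, and the parity count
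that we use for it is familiar from phase retrieval \cite{CEHV}. Iterated rotating
clusters and their Stiefel--Whitney classes are standard in the study of
configuration spaces and $k$-regular maps; see \cite{Ch, BC}. Started from a single
point, that construction stays among cycles with distinct points. It then yields the
leading term of (i), but no gain over $nd$ in (ii). We run it instead on the
singular locus of the symmetric product. Finally, Dufresne and Jeffries \cite{DJ}
used the arrangement of graphs of a finite group action to bound the number of
separating polynomial invariants from below. Here the same arrangement gives an
upper bound.

\section{Deleted Products}
In this section and in \S4, chains and cohomology have coefficients in $\F_2$.

\subsection{Index of a free involution}
By a {\it free complex} we mean a CW complex $N$ with an involution $\tau$ which
permutes the cells and maps no cell to itself. A semialgebraic set with a free
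semialgebraic involution becomes a free complex after triangulating the quotient.
Spheres carry the antipodal involution and the cell structure with two cells in
each dimension. We write $C(N)$ for the cellular chain complex, and
$w\in H^1(N/\tau)$ for the class of the double cover $N\to N/\tau$.

\begin{definition}
The index $\ind(N)$ of a non-empty free complex $N$ is the supremum of the integers
$a\geq 1$ with $w^{a-1}\neq0$. We put $\ind(\emptyset)=0$.
\end{definition}

Thus $\ind(S^{a-1})=a$. Call a chain map $C(N)\to C(N')$ {\it admissible} if it
commutes with $\tau$ and preserves the augmentation.

Let $C^+(N)$ be the augmented complex, shifted so that the augmentation term $\F_2$
lies in degree $0$. For the join of two finite complexes we have
\begin{equation}\label{join}
C^+(N*N')=C^+(N)\otimes C^+(N')\,.
\end{equation}
This identification is compatible with the diagonal involutions and with the
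exchange of the two factors.

\begin{lemma}\label{index}
Let $N$ and $N'$ be free complexes and let $a\geq1$.
\begin{enumerate}
\item[(a)] We have $\ind(N)\geq a$ if and only if there is an admissible map
$C(S^{a-1})\to C(N)$. In this case some finite invariant subcomplex of $N$ has
index at least $a$.
\item[(b)] If there is an equivariant continuous map $N\to N'$, or an admissible
map $C(N)\to C(N')$, then $\ind(N)\leq\ind(N')$.
\item[(c)] If $N$ and $N'$ are finite, then $\ind(N*N')\geq\ind(N)+\ind(N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
An admissible map $C(S^{a-1})\to C(N)$ amounts to chains $c_0,\ldots,c_{a-1}$, with
$c_j$ of degree $j$, such that $\partial c_j=(1+\tau)c_{j-1}$ and $c_0$ has
augmentation $1$. Transfer and projection form an exact sequence
$$0\longrightarrow C(N/\tau)\longrightarrow C(N)\longrightarrow C(N/\tau)\longrightarrow0\,,$$
whose connecting homomorphism is the cap product with $w$. Given the chains $c_j$,
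their images $\bar c_j$ in $C(N/\tau)$ are cycles and
$w\cap[\bar c_j]=[\bar c_{j-1}]$. So $w^{a-1}$ is non-zero on $\bar c_{a-1}$.

Conversely, take a cycle on which $w^{a-1}$ is non-zero and lift it to a chain
$c_{a-1}$. Its boundary is the transfer of a cycle, which we lift to $c_{a-2}$, and
so on down to $c_0$. These chains involve finitely many cells. This proves (a).

Part (b) follows from the naturality of $w$ in the first case and from (a) in the
second. For (c), put $a=\ind(N)$ and $a'=\ind(N')$. By (a) and \eqref{join} there
is an admissible map $C(S^{a-1}*S^{a'-1})\to C(N*N')$. The join on the left is
$S^{a+a'-1}$ with the antipodal involution, so (b) applies.
\end{proof}

\subsection{Deleted products and embeddings}
The {\it deleted product} of a semialgebraic set $Y$ is
$$\Del(Y)=\{(y,y')\in Y\times Y: y\neq y'\}\,,$$
with the involution exchanging $y$ and $y'$. Put $\iota(Y)=\ind(\Del(Y))$. A
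continuous injection $Y\to Y'$ gives $\iota(Y)\leq\iota(Y')$. Since $\Del(\R^m)$ is
equivariantly homotopy equivalent to $S^{m-1}$, we have $\iota(\R^m)=m$. Therefore
\begin{equation}\label{e-iota}
e(n,d)\geq\iota(S^n(\R^d))\,.
\end{equation}

By a {\it cone} we mean the quotient of a finite dimensional real vector space by a
finite linear group. It is a semialgebraic set. Multiplication by $t\geq 0$ is
defined on it and is injective for $t>0$.

\begin{lemma}\label{product}
If $Y$ and $Y'$ are cones, then $\iota(Y\times Y')\geq\iota(Y)+\iota(Y')$.
\end{lemma}

\begin{proof}
Choose finite invariant subcomplexes $N\subset\Del(Y)$ and $N'\subset\Del(Y')$ of
indices $\iota(Y)$ and $\iota(Y')$. Sending the point $t(y_1,y_2)+t'(y_1',y_2')$ of
$N*N'$, where $t+t'=1$, to $\big((ty_1,t'y_1'),(ty_2,t'y_2')\big)$ defines an
equivariant map to $\Del(Y\times Y')$. Now apply Lemma \ref{index}.
\end{proof}

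In the metastable range the deleted product also produces embeddings.

\begin{theorem}[Weber \cite{We}; see also \cite{Sk}]\label{weber}
Let $K$ be a finite simplicial complex of dimension $k$ and let $2q\geq3(k+1)$. If
there is an equivariant map $\Del(K)\to S^{q-1}$, then $K$ has a piecewise linear
embedding in $\R^q$.
\end{theorem}

\section{Symmetric Products}
From now on $n\geq 2$, unless we say otherwise.

\subsection{Centred cycles}
Let $V\subset(\R^d)^n$ be the subspace $x_1+\cdots+x_n=0$ and let $P_n=V/S_n$. The
barycentre gives an identification of cones
$$S^n(\R^d)=\R^d\times P_n\,.$$
This also holds for $n=1$, with $P_1$ a point.

\begin{lemma}\label{sum}
If $n=n_1+\cdots+n_r$ with all $n_j\geq1$, then
$$\iota(S^n(\R^d))\geq\sum_{j=1}^r\big(\iota(P_{n_j})+d\big)\,.$$
\end{lemma}

\begin{proof}
Identify $\R^d$ with each of $r$ disjoint open balls in $\R^d$. Addition of cycles
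then gives a continuous injection $\prod_jS^{n_j}(\R^d)\to S^n(\R^d)$. Apply Lemma
\ref{product}.
\end{proof}

\subsection{Stratification of pairs of cycles}\label{strata}
Let $I=I_+\sqcup I_-$, where $I_+$ and $I_-$ are copies of $\{1,\ldots,n\}$. We view
a pair $(x,x')\in(\R^d)^n\times(\R^d)^n$ as a function $I\to\R^d$. For a partition
$\pi$ of $I$, let $|\pi|$ be the number of its blocks. Let $L_\pi\subset(\R^d)^I$ be
the space of functions which are constant on each block, so that $\dim L_\pi=d|\pi|$.

A partition is {\it balanced} if each block has equally many elements in $I_+$ and
in $I_-$. It is {\it pure} if each block lies in $I_+$ or in $I_-$. The tuples $x$
and $x'$ define the same cycle exactly when $(x,x')$ lies in
$$\Sigma=\bigcup_{\pi\text{ balanced}}L_\pi\,.$$
For a pure partition $\lambda$ put
$$\delta(\lambda)=2n-|\lambda|\,,\qquad U_\lambda=L_\lambda\setminus\Sigma\,.$$
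Let $\Pi_\lambda$ be the poset of balanced partitions coarser than $\lambda$, where
$\pi'<\pi$ means that $\pi'$ is strictly finer than $\pi$. Any coarsening of a
balanced partition is balanced. Hence the $L_\pi$ with $\pi\in\Pi_\lambda$ form a
family of proper subspaces of $L_\lambda$, closed under intersection, with
complement $U_\lambda$. The poset $\Pi_\lambda$ does not depend on $d$.

We will use the following formula. The homology of a poset is that of its order
complex, and $\widetilde H_{-1}(\emptyset;\Z)=\Z$.

\begin{theorem}[Goresky--MacPherson {\cite[Part III]{GM}}]\label{GM}
Let $\Pi$ be a finite family of proper linear subspaces of a finite dimensional real
vector space. Suppose that $\Pi$ is closed under intersection, and order it by
reverse inclusion. If $U$ is the complement of the union of these subspaces, then
$$\widetilde H^i(U;\Z)\cong\bigoplus_{L\in\Pi}\widetilde H_{\codim L-2-i}(\Pi^{<L};\Z)\,.$$
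\end{theorem}

\subsection{Cycles on the line}
For $d=1$ the spaces $U_\lambda$ can be handled directly. This gives information
about $\Pi_\lambda$, which we will then use for every $d$.

\begin{proposition}\label{line}
Let $d=1$. For every pure partition $\lambda$, the space $U_\lambda$ is homotopy
equivalent to a semialgebraic set of dimension at most $n-1$.
\end{proposition}

\begin{proof}
The idea is to close up the gaps which the two cycles have in common. Suppose first
that $x_1\leq\cdots\leq x_n$ and $x_1'\leq\cdots\leq x_n'$, and put $u=x-x'$. Then
$(x,x')\in\Sigma$ if and only if $u=0$. Define $z\in\R^n$ by
$$z_1=\tfrac12(x_1+x_1')\,,\qquad z_{j+1}-z_j=\min(x_{j+1}-x_j,\ x'_{j+1}-x'_j)\,,$$
and put $h_t(x,x')=(x-tz,\,x'-tz)$ for $0\leq t\leq1$. Both tuples remain sorted,
$u$ does not change, and $z$ is replaced by $(1-t)z$. If $x_j=x_{j+1}$ or
$x'_j=x'_{j+1}$, then $z_j=z_{j+1}$. So equal coordinates of $x$ remain equal, and
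likewise for $x'$.

It follows that $h_t$ has a well defined $(S_n\times S_n)$-equivariant extension to
all pairs. The extension is continuous, since it is continuous on each of the
finitely many closed chambers. It preserves $U_\lambda$ and deforms it onto the
subset where $z=0$. By scaling we may further arrange that $|u|=1$.

If $z=0$, then $u$ determines the sorted pair, because $x_1=u_1/2$ and
$x_{j+1}-x_j=\max(u_{j+1}-u_j,0)$. Thus the semialgebraic subset
$\{z=0,\ |u|=1\}$ of $U_\lambda$ maps to $S^{n-1}$ by a semialgebraic map with
finite fibers. Its dimension is therefore at most $n-1$.
\end{proof}

\begin{corollary}\label{poset}
Let $\lambda$ be pure and $\pi\in\Pi_\lambda$. Then
$\widetilde H_j(\Pi_\lambda^{<\pi};\Z)=0$ for $j<|\lambda|-|\pi|-n-1$.
\end{corollary}

\begin{proof}
Take $d=1$. By Theorem \ref{GM} this group is a summand of
$\widetilde H^i(U_\lambda;\Z)$, where $i=|\lambda|-|\pi|-2-j>n-1$.
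\end{proof}

\section{The Lower Bound}
In this section $d\geq3$, and $D$ is the least power of two with $D\geq d$. We
estimate $\iota(P_n)$ when $n$ is a power of two and then use Lemma \ref{sum}.

\subsection{Cycles of length two}

\begin{proposition}\label{base}
We have $\iota(P_2)\geq D+1$.
\end{proposition}

\begin{proof}
Put $q=D/2$. Then $q\geq2$ and $q+1\leq d$, so $S^q\subset\R^{q+1}\subset\R^d$. Let
$N$ be the quotient of $S^q\times S^q$ by the group generated by
$(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(-a,-b)$. Give $N$ the involution
$\tau(a,b)=(a,-b)$. The formula
$$(a,b)\longmapsto\big([a+b]+[-a-b],\ [a-b]+[b-a]\big)$$
defines an equivariant map $N\to\Del(P_2)$; the two cycles differ because $a$ and
$b$ are non-zero. In particular $\tau$ is free. It suffices to show that
$w^{2q}\neq0$ on $B=N/\tau$.

The space $B$ is the symmetric square of $\RP^q$. It is a compact polyhedron of
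dimension $2q$ and a manifold away from the diagonal. The diagonal has codimension
$q\geq2$, so the sum of the top simplices of $B$ is a cycle $[B]$. Let $\xi$ be the
line bundle associated with $N\to B$, so that $w^{2q}$ is the mod $2$ Euler class of
$\xi^{\oplus2q}$. Suppose that a section of this bundle has only transverse zeros,
none of them on the diagonal. Then $\langle w^{2q},[B]\rangle$ is the number of its
zeros modulo $2$.

Choose linear forms $\ell_1,\ldots,\ell_{2q}$ on $\R^{q+1}$, any $q+1$ of which are
linearly independent. The $2q$ functions $\ell_j(a)\ell_j(b)$ descend to $N$ and
change sign under $\tau$, so they define a section of $\xi^{\oplus2q}$. At most $q$
of the forms vanish at any non-zero vector. Hence, at a zero of the section, there
is a set $J$ of exactly $q$ indices such that $\ell_j(a)=0$ precisely for $j\in J$,
and $\ell_j(b)=0$ precisely for $j\notin J$. Conversely, each unordered pair
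$\{J,J^c\}$ gives one zero, and it lies off the diagonal. The functions $\ell_j(a)$
for $j\in J$ and $\ell_j(b)$ for $j\notin J$ are local coordinates there, so the
zero is transverse.

The number of zeros is thus $\frac12\binom{2q}{q}$, which is odd because $q$ is a
power of two.
\end{proof}

\subsection{Doubling the number of points}

\begin{proposition}\label{double}
Suppose that $\iota(P_n)\geq a\geq1$. If $0\leq i\leq d-1$ and
$\binom{d+a-1+i}{i}$ is odd, then
$$\iota(P_{2n})\geq2a+d+i\,.$$
\end{proposition}

\begin{proof}
For a finite free complex $N$, write the points of $S^{d-1}\times(S^{d-1}*N*N)$ as
$(u;\,t_0v,\,t_1\nu_1,\,t_2\nu_2)$, where $t_j\geq0$ and $t_0+t_1+t_2=1$. This space
has the commuting involutions
\begin{align*}
s(u;\,t_0v,\,t_1\nu_1,\,t_2\nu_2)&=(-u;\,t_0(-v),\,t_2\nu_2,\,t_1\nu_1)\,,\\
\tau(u;\,t_0v,\,t_1\nu_1,\,t_2\nu_2)&=(u;\,t_0(-v),\,t_1\tau\nu_1,\,t_2\tau\nu_2)\,.
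\end{align*}
They generate a group of order four which permutes the cells freely. So the quotient
$M(N)$ by $s$ is a free complex. Now choose a finite invariant subcomplex
$N\subset\Del(P_n)$ of index at least $a$.

We first construct an equivariant map $M(N)\to\Del(P_{2n})$. For a cycle
$Z=\sum_j[x_j]$, a number $t\geq0$ and a vector $p$, put $Z(t,p)=\sum_j[p+tx_j]$.
Choose $R$ such that all points of all cycles occurring in $N$ have norm less than
$R-1$. Write $\nu_j=(Z_j,Z_j')$ and define
\begin{align*}
Z&=Z_1(t_1,\,Ru+t_0v)+Z_2(t_2,\,-Ru-t_0v)\,,\\
Z'&=Z_1'(t_1,\,Ru-t_0v)+Z_2'(t_2,\,-Ru+t_0v)\,.
\end{align*}
These are centred cycles of length $2n$, depending continuously on the point of
$S^{d-1}\times(S^{d-1}*N*N)$. Each of them is unchanged by $s$, and $\tau$
exchanges them.

Suppose that $Z=Z'$. In both cycles the first summand lies in the half space
$\langle\,\cdot\,,u\rangle>0$ and the second in the opposite half space. So the
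first summands agree, and so do the second. Comparing barycentres gives $t_0=0$.
Since $Z_j\neq Z_j'$, we then get $t_1=t_2=0$, a contradiction. Thus $(Z,Z')$
defines the required map, and $\iota(P_{2n})\geq\ind(M(N))$.

Next we replace $N$ by a sphere. Lemma \ref{index} gives an admissible map
$\phi:C(S^{a-1})\to C(N)$. By \eqref{join}, the map
$\mathrm{id}\otimes\phi\otimes\phi$ defines an augmentation preserving chain map
$$C(S^{d-1}*S^{a-1}*S^{a-1})\longrightarrow C(S^{d-1}*N*N)\,.$$
Its tensor product with the identity of $C(S^{d-1})$ commutes with $s$ and $\tau$.
Passing to $s$-coinvariants, we get an admissible map $C(M(S^{a-1}))\to C(M(N))$.
Hence $\ind(M(N))\geq\ind(M(S^{a-1}))$.

Finally, $S^{d-1}*S^{a-1}*S^{a-1}$ is the unit sphere of $\R^d\oplus\R^a\oplus\R^a$.
On this space $s$ has the eigenvalue $-1$ with multiplicity $d+a$ and the eigenvalue
$1$ with multiplicity $a$. So $M(S^{a-1})$ is the sphere bundle of
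$$E=\gamma^{\oplus(d+a)}\oplus\R^a$$
over $\RP^{d-1}$, where $\gamma$ is the tautological line bundle, and $\tau$ is
antipodal on the fibers. Let $r=d+2a$ be the rank of $E$. The cohomology of the
projective bundle $M(S^{a-1})/\tau$ is free over $H^*(\RP^{d-1})=\F_2[y]/(y^d)$,
with basis $1,w,\ldots,w^{r-1}$. By the projective bundle relation, the coefficient
of $w^{r-1}$ in $w^{r-1+i}$ is the degree $i$ part of the inverse of the total
Stiefel--Whitney class $(1+y)^{d+a}$ of $E$. This equals
$\binom{d+a-1+i}{i}y^i$, which is non-zero by assumption. Therefore
$\ind(M(S^{a-1}))\geq r+i$.
\end{proof}

\subsection{Non-embedding theorem}

\begin{theorem}\label{lower}
Let $n\geq2$ and $d\geq3$, and let $D$ be the least power of two with $D\geq d$.
\begin{enumerate}
\item[(i)] If $d<D$, then $e(n,d)\geq Dn-(D-d-1)\alpha(n)-\epsilon(n)$.
\item[(ii)] If $d=D$, then $e(n,d)\geq\frac32nd-(d-1)\alpha(n)$.
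\end{enumerate}
The same bounds hold for $\iota(S^n(\R^d))$.
\end{theorem}

\begin{proof}
By \eqref{e-iota} it is enough to prove the last assertion. Put $i=D-1-d$ in case
(i) and $i=D-1$ in case (ii). In both cases $0\leq i\leq d-1$.

Suppose that $a\equiv1\pmod D$. Then $d+a-1\equiv d\pmod D$, so the binary
expansions of $d+a-1$ and $i$ have no one in a common position. By Lucas' theorem
$\binom{d+a-1+i}{i}$ is odd. Moreover $d+i\equiv-1\pmod D$, so that
$2a+d+i\equiv1\pmod D$ again. Starting from Proposition \ref{base}, we may therefore
apply Proposition \ref{double} repeatedly. This gives $\iota(P_{2^j})\geq a_j$ for
all $j\geq1$, where
$$a_1=D+1\,,\qquad a_{j+1}=2a_j+d+i\,.$$
Solving the recursion, we find
\begin{equation}\label{powers}
a_j+d=\begin{cases}
2^jD-(D-d-1)&\text{in case (i)},\\[2pt]
\frac32\,2^jd-(d-1)&\text{in case (ii)}.
\end{cases}
\end{equation}
For $j=0$ we have $\iota(P_1)+d=d$. In case (i) this is one less than the right side
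of \eqref{powers} at $j=0$, and in case (ii) it is at least the right side. Now apply
Lemma \ref{sum} to the binary expansion of $n$.
\end{proof}

Below these bounds, injectivity fails by an amount which does not depend on the map.

\begin{corollary}\label{uniform}
Fix a metric inducing the topology of $S^n([0,1]^d)$. There is a constant $c>0$ with
the following property. If $m$ is smaller than the bound in Theorem \ref{lower},
then every continuous map $f:S^n([0,1]^d)\to\R^m$ takes the same value on two cycles
at distance at least $c$.
\end{corollary}

\begin{proof}
Since $\R^d$ is homeomorphic to the open cube, $\Del(S^n([0,1]^d))$ contains a finite
invariant subcomplex $N$ whose index is at least the bound. Let $c$ be the minimum
of the distance function on $N$. If $f(Z)\neq f(Z')$ for all $(Z,Z')\in N$, then
normalizing $f(Z)-f(Z')$ gives an equivariant map $N\to S^{m-1}$. This contradicts
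$\ind(N)>m$.
\end{proof}

\section{The Upper Bound}
In this section $d\geq3$, cohomology has coefficients in $\Z$ unless others are
shown, and
$$m=(2d-1)(n-1)\,.$$
Let $\|\cdot\|$ be the maximum norm on $(\R^d)^n$. Let $Q\subset V$ be the unit
sphere of this norm, and put $K=Q/S_n$. Then $K$ is a compact polyhedron of
dimension $d(n-1)-1$, and $P_n$ is the open cone over $K$. We will embed $K$ in
$\R^{m-1}$ by means of Theorem \ref{weber}.

\subsection{Cohomology of the strata}
We keep the notation of \S\ref{strata}. Put $T=(Q\times Q)\setminus\Sigma$, so that
$\Del(K)=T/(S_n\times S_n)$. For a pure partition $\lambda$ put
$$W_\lambda=U_\lambda\cap(V\times V)\,,\qquad T_\lambda=T\cap L_\lambda\,.$$
Let $T_\lambda'$ be the union of the $T_\mu$, where $\mu$ runs over the pure
partitions strictly coarser than $\lambda$.

\begin{lemma}\label{W}
If $|\lambda|\geq3$, then $\widetilde H^i(W_\lambda)=0$ for
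$i>m-1-(d-1)\delta(\lambda)$.
\end{lemma}

\begin{proof}
The space $L_\lambda\cap(V\times V)$ has dimension $d(|\lambda|-2)$. If $\pi$ is
balanced, the barycentres of $x$ and $x'$ agree on $L_\pi$. So $L_\pi$ is the direct
sum of $L_\pi\cap(V\times V)$ and the constant functions. It follows that the
subspaces $L_\pi\cap(V\times V)$, for $\pi\in\Pi_\lambda$, again have intersection
poset $\Pi_\lambda$. Their codimensions are $d(c-1)$, where $c=|\lambda|-|\pi|$.
These are positive, since $|\lambda|\geq2|\pi|$ and $|\lambda|\geq3$.

Suppose that $\widetilde H^i(W_\lambda)\neq0$. By Theorem \ref{GM} and Corollary
\ref{poset}, there is a $\pi$ with $d(c-1)-2-i\geq c-n-1$. As
$c\leq2n-\delta(\lambda)-1$, we obtain
$$i\ \leq\ (d-1)c-d+n-1\ \leq\ m-1-(d-1)\delta(\lambda)\,,$$
as claimed.
\end{proof}

\begin{lemma}\label{T}
For every pure $\lambda$ we have $H^i(T_\lambda)=0$ for $i>m-2-\delta(\lambda)$.
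\end{lemma}

\begin{proof}
Let $r$ and $r'$ be the numbers of blocks of $\lambda$ in $I_+$ and $I_-$. If one of
them is $1$, then $T_\lambda$ is empty. So assume that $r,r'\geq2$. Cover
$W_\lambda$ by the closed semialgebraic subsets
$$A=\{\|x\|\geq\|x'\|\}\,,\qquad A'=\{\|x\|\leq\|x'\|\}\,.$$
Since $(0,0)\in\Sigma$, we have $A\cap A'\cong T_\lambda\times(0,\infty)$. Tuples of
different norms define different cycles. Hence scaling $x'$ to zero deforms $A$
onto its subset $\{x'=0\}$, which is homotopy equivalent to $S^{d(r-1)-1}$.

Now $\delta(\lambda)\leq2n-r-2$ and $r\leq n$, so
$$d(r-1)+1+\delta(\lambda)\ \leq\ (d-1)(r-1)+2(n-1)\ \leq\ m\,.$$
Thus $H^i(A)=0$ for $i>m-2-\delta(\lambda)$. The same holds for $A'$. The lemma
follows from Lemma \ref{W} and the Mayer--Vietoris sequence
$H^i(A)\oplus H^i(A')\to H^i(T_\lambda)\to H^{i+1}(W_\lambda)$.
\end{proof}

\begin{proposition}\label{relative}
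For every pure $\lambda$ we have $H^i(T_\lambda,T_\lambda')=0$ for
$i>m-2-\delta(\lambda)$.
\end{proposition}

\begin{proof}
We use descending induction on $\delta(\lambda)$. Let $T^{(j)}$ be the union of the
$T_\mu$ with $\mu$ pure and $\delta(\mu)\geq j$. The subsets $T_\lambda\cap T^{(j)}$,
for $j>\delta(\lambda)$, form a finite filtration of $T_\lambda'$. By excision, the
relative cohomology of two consecutive terms is
$$\bigoplus_\mu H^*(T_\mu,T_\mu')\,,$$
where $\mu$ runs over the pure partitions coarser than $\lambda$ with
$\delta(\mu)=j$. By induction these groups vanish in degrees greater than
$m-3-\delta(\lambda)$, and hence so does $H^*(T_\lambda')$. Now use Lemma \ref{T}
and the exact sequence
$H^{i-1}(T_\lambda')\to H^i(T_\lambda,T_\lambda')\to H^i(T_\lambda)$.
\end{proof}

\subsection{An equivariant map to a sphere}
We need a standard fact from homological algebra.

\begin{lemma}\label{algebra}
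Let $\Gamma$ be a finite group and $C$ a bounded chain complex of finitely generated
free $\Z\Gamma$-modules. If $H^i(\Hom_\Z(C,\Z))=0$ for all $i>k$, then
$H^i(\Hom_\Gamma(C,M))=0$ for all $i>k$ and all $\Z\Gamma$-modules $M$.
\end{lemma}

\begin{proof}
As a complex of abelian groups, $C^\vee=\Hom_\Gamma(C,\Z\Gamma)$ is isomorphic to
$\Hom_\Z(C,\Z)$. So $C^\vee$ is a bounded complex of free modules which is exact in
degrees greater than $k$. Working down from the top degree, we see that it is split
exact in these degrees. The same is then true of
$\Hom_\Gamma(C,M)=C^\vee\otimes_{\Z\Gamma}M$.
\end{proof}

\begin{proposition}\label{map}
There is an equivariant map $\Del(K)\to S^{m-2}$.
\end{proposition}

\begin{proof}
Let $G=(S_n\times S_n)\rtimes\langle\tau\rangle$, where $\tau$ exchanges $x$ and
$x'$. Let $S_n\times S_n$ act trivially on $S^{m-2}$ and let $\tau$ act antipodally.
We have to construct a $G$-map $T\to S^{m-2}$.

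We first reduce to finite complexes. Subdivide the polyhedral complex $Q\times Q$ by
all hyperplanes on which two of the $2n$ points have the same $l$-th coordinate, for
some $l$. Then take the barycentric subdivision. In the resulting $G$-invariant
triangulation, $\Sigma$ and all the $L_\lambda$ cut out full subcomplexes, and an
element of $G$ which preserves a simplex fixes it pointwise. The usual linear
deformation retracts $T$ onto the subcomplex spanned by the vertices outside
$\Sigma$. It is equivariant and preserves each $T_\lambda$. So we may replace $T$ and
the $T_\lambda$ by these finite subcomplexes.

We define the map on $T^{(j)}$ by descending induction on $j$, starting from the
empty set. Suppose that it is defined on $T^{(j+1)}$, and let $\lambda$ be pure with
$\delta(\lambda)=j$. Let $S_\lambda\subset S_n\times S_n$ be the subgroup preserving
every block of $\lambda$. It acts trivially on $T_\lambda$ and on $S^{m-2}$. No
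element of $G$ outside $S_n\times S_n$ fixes a point of $T$, since such a point
would lie in $\Sigma$. Hence $S_\lambda$ is the stabilizer of every point of
$T_\lambda\setminus T_\lambda'$, and the group
$\Gamma=\mathrm{Stab}_G(\lambda)/S_\lambda$ acts freely on this set.

By equivariant obstruction theory \cite[Chapter II, \S3]{tD}, the obstructions to
extending the given $\Gamma$-map from $T_\lambda'=T_\lambda\cap T^{(j+1)}$ to
$T_\lambda$ lie in the groups
$$H^i\Big(\Hom_\Gamma\big(C(T_\lambda,T_\lambda';\Z),\ \pi_{i-1}(S^{m-2})\big)\Big)\,.$$
For $i\leq m-2$ the coefficients vanish. For $i>m-2$ the groups vanish by
Proposition \ref{relative} and Lemma \ref{algebra}. So the extension exists.

Do this for one $\lambda$ in each $G$-orbit and transport the result by $G$.
Distinct sets $T_\lambda$ with $\delta(\lambda)=j$ meet only inside $T^{(j+1)}$, so
these maps glue to a $G$-map on $T^{(j)}$. Since $T^{(0)}=T$, we are done.
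\end{proof}

\subsection{Embedding theorem}

\begin{theorem}\label{upper}
Let $n\geq2$ and $d\geq3$. There is a continuous, piecewise linear, $S_n$-invariant
map
$$(\R^d)^n\longrightarrow\R^{(2d-1)n-d+1}$$
which induces an injection on $S^n(\R^d)$. In particular
$e(n,d)\leq(2d-1)n-d+1$.
\end{theorem}

\begin{proof}
After two barycentric subdivisions of $Q$, the quotient $K$ is a simplicial complex
and $Q\to K$ is simplicial. The inequality $2(m-1)\geq3(\dim K+1)$ is equivalent to
$(d-2)(n-1)\geq2$. It holds unless $(n,d)=(2,3)$. When it holds, Proposition
\ref{map} and Theorem \ref{weber} give a piecewise linear embedding
$g:K\to\R^{m-1}$. In the remaining case $K=\RP^2$ and $m-1=4$, and such an embedding
is classical.

Define $F:V\to\R\times\R^{m-1}$ by
$$F(tx)=\big(t,\ t\,g([x])\big)\,,\qquad x\in Q,\quad t\geq0\,.$$
This map is continuous and $S_n$-invariant, and it is injective on $P_n$. It is
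linear on the cone over each simplex of a suitable finite subdivision of $Q$.
Together with the barycentre it gives an injection of $S^n(\R^d)=\R^d\times P_n$
into $\R^{d+m}$, and $d+m=(2d-1)n-d+1$.
\end{proof}

Combining the two bounds, we see that the factor $2$ is optimal.

\begin{corollary}
If $d=2^k+1$, then $e(n,d)/nd\to2$ as $n,k\to\infty$. In particular, there is no
constant $C<2$ such that $e(n,d)\leq Cnd$ for all large $n$ and $d$.
\end{corollary}

\begin{proof}
Here $D=2d-2$, so Theorems \ref{lower} and \ref{upper} give
$$2-\frac2d-\frac{\alpha(n)}{n}\ \leq\ \frac{e(n,d)}{nd}\ \leq\ 2-\frac1d\,.$$
It remains to note that $\alpha(n)\leq1+\log_2n$.
\end{proof}

\end{document}
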